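\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\uv}{\underline{v}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the interlacing criterion for perpendicular
bisectors of convex cyclic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Melotti, Ramassamy and Th\'evenin determined how the vertices of a convex
cyclic polygon can be distributed among the regions cut out by the
perpendicular bisectors of its sides. We give a short proof of their theorem.
Necessity comes from counting points and bisectors along an arc, and
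sufficiency from an induction which starts with a regular polygon and splits
one vertex at a time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a convex polygon with $n\geq3$ vertices $P_1,\ldots,P_n$, listed
counterclockwise on the unit circle, and draw the perpendicular bisectors of
its $n$ sides. Suppose that the polygon is \emph{generic}, so that the
bisectors are pairwise distinct and avoid the vertices. Since they all meet at
the center, they cut the plane into $2n$ angular regions. Which of these
regions can be the ones that contain a vertex?

This question was raised and answered by Melotti, Ramassamy and
Th\'evenin~\cite{MRT}, and the purpose of this note is to simplify their
proof. We recall their answer in Subsection~\ref{subsec:results} and compare
the two proofs in Subsection~\ref{subsec:discussion}.

\subsection{Statement of the results}
\label{subsec:results}

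We use the terminology of~\cite{MRT}. Label the regions from $1$ to $2n$
counterclockwise, starting with the one that contains the point $1$ of the
circle. Let $v_i$ count the vertices in region $i$. As a bisector passes
between any two consecutive vertices, $v_i$ is $0$ or $1$. We call
$\uv=(v_1,\ldots,v_{2n})$ the \emph{occupancy word} of the polygon, and a word
is \emph{realizable} if it is the occupancy word of a generic polygon.

The \emph{signature} of any word $\uv\in\{0,1\}^{2n}$ is the word
$\us\in\{0,1,2\}^n$ with letters $\sigma_i=v_i+v_{i+n}$. Throughout, indices
are read modulo $2n$ for $\uv$ and for the regions, and modulo $n$ for $\us$.
The signature is \emph{interlacing} if it contains both a $0$ and a $2$ and
if, in cyclic order, exactly one $2$ occurs between each $0$ and the next $0$
(possibly the same one, after a full turn). In other words, erasing the $1$'s
leaves a nonempty word in which $0$ and $2$ alternate cyclically.

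\begin{theorem}[{\cite[Theorem~1]{MRT}}]
\label{thm:main}
For every $n\geq3$, the realizable words in $\{0,1\}^{2n}$ are exactly those
with an interlacing signature.
\end{theorem}

We also recover the resulting enumeration.

\begin{corollary}[\cite{MRT}]
\label{cor:enum}
For every $n\geq3$, there are $3^n-2^{n+1}+1$ realizable words of length $2n$.
\end{corollary}

\subsection{Discussion of the proof and earlier work}
\label{subsec:discussion}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one
in~\cite[Section~2]{MRT}. Ours uses no result of that paper, and relates to it
as follows.
\begin{itemize}
\item For necessity, \cite{MRT} assigns a direction, left or right, to every
vertex and every antipode of a vertex by a nearest neighbor rule. A case
analysis then matches the changes of direction with the $0$'s and $2$'s of the
signature. We replace all of this by one count (Lemma~\ref{lem:count}).
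\item For sufficiency, \cite{MRT} gives coordinates for all the vertices, with
geometrically growing gaps, and locates every bisector by explicit estimates.
We add the vertices one at a time (Lemma~\ref{lem:split}). Each step creates a
single new bisector whose position is evident, so no estimate is needed.
\item Three ideas are borrowed from~\cite{MRT}: drawing the vertices and their
antipodes as black and white dots; using a closest pair of dots of different
colors to find a $2$ (Lemma~\ref{lem:two}); and realizing a word by clustering
points near the vertices of a regular polygon, with a perturbation at the end.
\item The directions have a further use in~\cite{MRT}, in the study of random
configurations. We do not revisit that part of the paper.
\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:enum}.

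\section{Characterizing and counting realizable words}
\label{sec:proof}

The two implications of Theorem~\ref{thm:main} are established in
Subsections~\ref{subsec:nec} and~\ref{subsec:suff}, and
Corollary~\ref{cor:enum} is deduced in Subsection~\ref{subsec:enum}.

Everything takes place on the circle. The vertices are called \emph{black
dots} and their antipodes \emph{white dots}. The black dots cut the circle
into $n$ arcs, whose midpoints we call \emph{black walls}. The \emph{white
walls} are obtained from the white dots in the same way. Thus the dots and the
walls of any one color alternate around the circle.

Each bisector meets the circle in a black wall and in the antipodal white
wall, so we may view the regions as the arcs between consecutive walls.
Regions $i$ and $i+n$ are opposite. Hence region $i$ contains $v_i$ black dots
and $v_{i+n}$ white dots, that is, $\sigma_i$ dots in all.

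\subsection{Necessity of the interlacing condition}
\label{subsec:nec}

\begin{proposition}
\label{prop:nec}
Every realizable word has an interlacing signature.
\end{proposition}

Fix a generic polygon, and let $\us$ be the signature of its occupancy word.

\begin{lemma}
\label{lem:count}
For all $i$ and all $1\leq k<2n$, we have
\[
k-1\leq\sigma_{i+1}+\cdots+\sigma_{i+k}\leq k+1.
\]
\end{lemma}

\begin{proof}
The sum counts the dots in an arc $J$ made of $k$ consecutive regions. The
closure of $J$ contains $k+1$ walls and its interior contains $k-1$. For each
color, since dots and walls alternate, the number of dots in $J$ is at least
the number of walls in the closure minus one, and at most the number of walls
in the interior plus one. Adding over the two colors, $J$ contains at least
$(k+1)-2$ and at most $(k-1)+2$ dots.
\end{proof}

\begin{lemma}
\label{lem:two}
Some letter of $\us$ equals $2$.
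\end{lemma}

\begin{proof}
Choose a black dot $B$ and a white dot $W$ as close to each other as possible,
and let $J$ be a shortest arc joining them. By minimality there is no dot in
the interior of $J$. So a black wall inside $J$ would belong to the bisector of
$B$ and a neighboring black dot $B'$. This bisector would separate $B$ from
$W$, making $W$ closer to $B'$ than to $B$, which is impossible. Exchanging
the colors, there is no white wall inside $J$ either. Hence $B$ and $W$ lie in
the same region.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Erasing the $1$'s of $\us$ leaves a nonempty word, by Lemma~\ref{lem:two}. If
its letters did not alternate cyclically, the periodic sequence $(\sigma_i)$
would contain a block $0,1,\ldots,1,0$ or $2,1,\ldots,1,2$ (possibly with no
$1$'s) of some length $k\leq n+1<2n$. The sum of this block would be $k-2$ or
$k+2$, contradicting Lemma~\ref{lem:count}.
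\end{proof}

\subsection{Realizing a word by splitting vertices}
\label{subsec:suff}

\begin{proposition}
\label{prop:suff}
For $n\geq3$, every word in $\{0,1\}^{2n}$ with an interlacing signature is
realizable.
\end{proposition}

It is convenient to let bisectors coincide. A \emph{configuration} is a set of
$n\geq2$ vertices on the circle, none of which lies on a wall. Its $2n$ walls
are counted with multiplicity, a double wall enclosing an empty region of
length zero. Its word is defined as before, except that the labeling of the
regions may start anywhere. Two consecutive vertices with $r$ walls between
them give two $1$'s with $r-1$ zeros between them. Since no vertex lies on a
wall, we have the following stability property:
\begin{equation}
\label{eq:stable}
\text{\emph{moving the vertices and the walls slightly does not change the word.}}
\tag{$*$}
\end{equation}
Call a configuration \emph{tight} if any two vertices that lie in opposite
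regions are antipodal.

\begin{lemma}
\label{lem:split}
For $n\geq2$, every $\uv\in\{0,1\}^{2n}$ with an interlacing signature $\us$
is the word of a tight configuration.
\end{lemma}

\begin{proof}
We argue by induction on the number of $1$'s in $\us$. We are free to shift
$\uv$ cyclically or to reverse it, as this amounts to relabeling the regions
or reflecting the circle.

If $\us$ has no $1$, then $n$ is even and, up to a shift,
$\uv=(1,0,1,0,\ldots,1,0)$. Take the regular $n$-gon (two antipodal points if
$n=2$). Its black and white dots coincide, so it is tight and it has exactly
one double wall between consecutive vertices. Its word is therefore $\uv$.

Otherwise $n\geq3$. A maximal run of $1$'s in $\us$ has a $0$ at one end and a
$2$ at the other, so after a shift and possibly a reversal we may assume that
$\sigma_1=2$ and $\sigma_2=1$. Shifting by $n$ if necessary, we may also assume
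that $v_2=1$. Then
\[
\uv=(1,1,\ua,1,0,\ub)\qquad\text{with }\ua,\ub\in\{0,1\}^{n-2}.
\]
The signature of the shorter word $\uv'=(1,\ua,1,\ub)$ is $\us$ with the letter
$\sigma_2=1$ erased, hence is interlacing. By induction $\uv'$ is the word of
a tight configuration, in which the two displayed $1$'s correspond to
antipodal vertices $P$ and $-P$.

Add a vertex $Q$ at a small angle $\eps$ counterclockwise from $P$. This has
two effects on the bisectors. First, the bisector of $P$ and its former
successor is replaced by that of $Q$ and this successor. It thus turns by
$\eps/2$, which by~\eqref{eq:stable} does not affect $\uv'$. Second, the
bisector of $P$ and $Q$ appears, with one wall at angle $\eps/2$ after $P$ and
one at angle $\eps/2$ after $-P$; see Figure~\ref{fig:split}. For small
$\eps$, the first wall cuts the region of $P$ into a region containing $P$
followed by one containing $Q$. The second cuts the region of $-P$ into a
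region containing $-P$ followed by an empty one.

We obtain a configuration with word $(1,1,\ua,1,0,\ub)=\uv$. It is tight,
because the region opposite to that of $Q$ is empty and the other vertices
have not moved.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\foreach \x in {0,7}{
  \draw (\x-0.4,0) -- (\x+4.4,0);
  \draw[thick] (\x,-0.5) -- (\x,0.5);
  \draw[thick] (\x+4,-0.5) -- (\x+4,0.5);
  \draw[thick,dashed] (\x+2,-0.5) -- (\x+2,0.5);
}
\node at (5.5,0) {$\cdots$};
\fill (1.5,0) circle (2.5pt);
\fill (2.5,0) circle (2.5pt);
\fill (8.5,0) circle (2.5pt);
\node at (1.5,0.45) {$P$};
\node at (2.5,0.45) {$Q$};
\node at (8.4,0.45) {$-P$};
\node at (1,-0.7) {$1$};
\node at (3,-0.7) {$1$};
\node at (5.5,-0.7) {$\ua$};
\node at (8,-0.7) {$1$};
\node at (10,-0.7) {$0$};
\end{tikzpicture}
\caption{The induction step, with the circle unrolled and only the black dots
shown. The two dashed walls come from the bisector of $P$ and $Q$. The letters
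of the new word are written below the regions.}
\label{fig:split}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Take the configuration given by Lemma~\ref{lem:split}. The walls depend
continuously on the vertices, so by~\eqref{eq:stable} all nearby
configurations have the same word. Choose a generic one, and rotate it so that
its first region contains the point $1$.
\end{proof}

Propositions~\ref{prop:nec} and~\ref{prop:suff} together prove
Theorem~\ref{thm:main}.

\subsection{Counting realizable words}
\label{subsec:enum}

\begin{proof}[Proof of Corollary~\ref{cor:enum}]
The rises and falls of a cyclic sequence of $0$'s and $1$'s alternate. Hence
the formula $\sigma_i=1+e_i-e_{i-1}$ gives a bijection from the nonconstant
cyclic sequences $(e_1,\ldots,e_n)\in\{0,1\}^n$ to the interlacing signatures.
There are two choices for $(v_i,v_{i+n})$ when $e_i=e_{i-1}$, and one
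otherwise. Summing over all sequences and removing the two constant ones, we
find that the number of realizable words is
\[
\operatorname{tr}\begin{pmatrix}2&1\\1&2\end{pmatrix}^{n}-2\cdot2^n
=3^n+1-2^{n+1}. \qedhere
\]
\end{proof}

\end{document}
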